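\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Small exotic Stein fillings without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akbulut and Yasui that one contact 3-manifold can have infinitely many homeomorphic, pairwise non-diffeomorphic, simply connected Stein fillings with $b_2=2$. The fillings are defined by three coordinate circles in the 3-torus and one explicit map, and no handle diagram or framing calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}
Some contact 3-manifolds, such as the standard 3-sphere, have only one Stein filling up to diffeomorphism. In general, uniqueness fails even within a fixed homeomorphism type: Akhmedov--Etnyre--Mark--Smith~\cite{AEMS} found contact 3-manifolds with infinitely many exotic simply connected Stein fillings. Akbulut--Yasui~\cite{AY1} then obtained such fillings with $b_2=2$. They gave two proofs, both of which read off intersection forms and rotation numbers from handle diagrams of logarithmic transforms. To fix the contact boundary, the first uses the finiteness of Stein fillable contact structures, deduced from \cite{CGH} and \cite{Gay}. The second uses the uniqueness of such a structure on $T^3$ and a theorem of Eliashberg--Polterovich~\cite{EP}. Yasui~\cite{Y1} later generalized these examples by means of Lefschetz fibrations. A recent preprint of Akbulut--Akhmedov--Park--Y{\i}ld{\i}z~\cite{AAPY} gives contractible examples, by a longer route through cork twists of infinite order.\smallskip

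In this note we prove the theorem of \cite{AY1} by a direct calculation in coordinates. Diffeomorphisms between fillings are not required to preserve orientations or boundary identifications.

\begin{theorem}[Akbulut--Yasui]\label{thm:main}
There is a contact integral homology 3-sphere $(Y,\eta)$ with an infinite sequence of simply connected Stein fillings which have $b_2=2$, lie in one homeomorphism type, and are pairwise non-diffeomorphic. The sequence can be chosen to consist of spin manifolds, or of non-spin manifolds.
\end{theorem}

We attach three Stein handles to $T^2\times D^2$, after moving the attaching link by the $n$-th power of a contactomorphism of $T^3$. This scheme is taken from \cite[Section~4]{AY1}. The simplification comes from writing down a contactomorphism which also preserves a trivialization of the contact planes. It keeps all rotation numbers fixed while it shears the homology class of one attaching circle, so the first Chern class of the $n$-th filling is $n$ times a primitive class. This one fact determines the intersection form and forces every surface of positive self-intersection to have genus greater than $n/2$. We quote three standard theorems, each also used in \cite{AY1}: Stein handle attachment, Freedman's classification, and the adjunction inequality. The last is needed only for positive self-intersection.

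Our contactomorphism is a version of the gluing map of Luttinger surgery (\cite{L}, \cite{EP}), whose effect on the Chern class was found by Auroux--Donaldson--Katzarkov~\cite{ADK}. Ozbagci~\cite{O} recently used explicit Luttinger twists along a Klein bottle to produce non-homeomorphic Stein fillings. Linear growth of the Chern class appears, computed from diagrams, in \cite{AY1} and \cite{AY2}. That its divisibility separates infinitely many smooth structures was observed by Yasui~\cite[Corollary~4.5]{Y2}.

\section{Construction}
In $(\mathbb{C}/2\pi i\mathbb{Z})^2\cong(\mathbb{C}^*)^2$, with coordinates $(s+ix,\,t+iy)$, consider the Stein domain
\[
W=\{s^2+t^2\le 1\}\cong T^2\times D^2 .
\]
Putting $(s,t)=(\cos\theta,\sin\theta)$ gives coordinates $x,y,\theta\in\mathbb{R}/2\pi\mathbb{Z}$ on $\partial W=T^3$. The complex tangencies of $\partial W$ form the contact structure $\xi=\ker\lambda$, and $\xi$ is trivialized as a complex line bundle by $u$, where
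\[
\lambda=\cos\theta\,dx+\sin\theta\,dy,\qquad
u=-\sin\theta\,\partial_x+\cos\theta\,\partial_y=i\,\partial_\theta .
\]
The tangent vector of an oriented Legendrian knot $K$ can be written as $\dot K=hu$ with $h\colon K\to\mathbb{C}^*$. The \emph{rotation number} $r(K)$ is the degree of $h$.

Take the three disjoint circles
\[
\alpha'=\{y=0,\ \theta=\pi/2\},\qquad \beta=\{x=0,\ \theta=0\},\qquad \gamma=\{x=y=\pi\},
\]
oriented by increasing $x$, $y$ and $\theta$, respectively. Their classes $a,b,c$ form a basis of $H_1(T^3)$; all homology has integer coefficients. Their tangent vectors are $-u$, $u$ and $-iu$, so they are Legendrian with rotation number $0$. Stabilize $\alpha'$ once, in a small ball missing $\beta$ and $\gamma$, to obtain a Legendrian knot $\alpha$ with $[\alpha]=a$ and $r(\alpha)=1$.

Define a diffeomorphism of $T^3$ by
\[
f(x,y,\theta)=(x+\theta-\sin\theta\cos\theta,\ \ y-\sin^2\theta,\ \ \theta).
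\]
For $n\ge0$, let $\alpha_n,\beta_n,\gamma_n$ be the images of $\alpha,\beta,\gamma$ under $f^n$, and let $L_n$ be their union.

\begin{lemma}\label{lem:twist}
The map $f$ is a contactomorphism of $(T^3,\xi)$. The components of the Legendrian link $L_n$ satisfy
\[
[\alpha_n]=a,\quad [\beta_n]=b,\quad [\gamma_n]=c+na,\qquad r(\alpha_n)=1,\quad r(\gamma_n)=0 .
\]
\end{lemma}
\begin{proof}
We have
\[
f^*\lambda=\cos\theta\,(dx+2\sin^2\theta\,d\theta)+\sin\theta\,(dy-2\sin\theta\cos\theta\,d\theta)=\lambda .
\]
Thus $f$ preserves $\xi$ and its orientation. It translates each torus $\{\theta=\text{const}\}$, so it preserves $u$, and hence it preserves rotation numbers. Finally, $f$ is homotopic to $(x,y,\theta)\mapsto(x+\theta,y,\theta)$, which fixes $a$ and $b$ and sends $c$ to $c+a$.
\end{proof}

We use Stein handle attachment in the following form.

\begin{theorem}[Eliashberg~\cite{E}, Weinstein~\cite{W}; see also \cite{CE}, \cite{G}]\label{thm:handle}
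Let $V$ be a compact Stein 4-manifold and $L$ a Legendrian link in its contact boundary. Form $V(L)$ by attaching 2-handles along $L$, with framings one less than the contact framings. Then $V(L)$ has a Stein structure with the following properties.\smallskip\\
$(1)$ Its almost complex structure is homotopic to one which extends that of $V$ and makes the cores of the handles totally real.\smallskip\\
$(2)$ Its contact boundary is the result of Legendrian surgery on $L$. Up to contactomorphism, this depends only on the contactomorphism type of the pair $(\partial V,L)$.
\end{theorem}

Set $X_n=W(L_n)$, and let $(Y,\eta)$ be the contact boundary of $X_0$. Since the contactomorphism $f^n$ carries $L_0$ to $L_n$, \emph{every $X_n$ is a Stein filling of $(Y,\eta)$}.

Next we describe two classes in $H_2(X_n)$. Let $A,B,C$ be the cores of the handles, oriented to have boundaries $\alpha_n,\beta_n,\gamma_n$. Let $D\subset W$ be the disk $\{x=y=\pi\}$, with $\partial D=\gamma$. By Lemma~\ref{lem:twist} there is a 2-chain $Z$ in $\partial W$ with $\partial Z=\gamma_n-n\alpha_n-\gamma$. Put
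\begin{equation}\label{eq:classes}
T=[T^2\times\{0\}],\qquad S_n=[\,C-nA-Z-D\,].
\end{equation}
The torus $T^2\times\{0\}$ has trivial normal bundle. It misses $C$, $A$ and $Z$, and it meets $D$ transversely in one point. With a suitable orientation of the torus, we therefore have
\begin{equation}\label{eq:form}
T\cdot T=0,\qquad T\cdot S_n=1 .
\end{equation}

\begin{lemma}\label{lem:top}
$(1)$ $X_n$ is simply connected, and $T,S_n$ is a basis of $H_2(X_n)$.\smallskip\\
$(2)$ The intersection form of $X_n$ is indefinite, and $Y$ is a homology sphere.\smallskip\\
$(3)$ If $S_m\cdot S_m\equiv S_n\cdot S_n\pmod 2$, then $X_m$ and $X_n$ are homeomorphic.
\end{lemma}
\begin{proof}
(1) The handles along $\alpha_n$ and $\beta_n$ kill $\pi_1(W)=\mathbb{Z}a\oplus\mathbb{Z}b$. In the exact sequence
\[
0\to H_2(W)\to H_2(X_n)\to H_2(X_n,W)\to H_1(W),
\]
the group $H_2(W)\cong\mathbb{Z}$ is generated by $T$, and the last map sends the basis $A,B,C$ to $a,b,na$. Its kernel is generated by $C-nA$, which is the image of $S_n$.

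(2) By \eqref{eq:form} the form has determinant $-1$, so it is indefinite and unimodular. As $H_1(X_n)=0$, unimodularity gives $H_1(Y)=0$.

(3) Adding $T$ to $S_n$ preserves \eqref{eq:form} and raises $S_n\cdot S_n$ by $2$. Hence the form is determined by the parity of $S_n\cdot S_n$. Now apply Freedman's classification (\cite{F}, \cite{B}): two compact simply connected oriented smooth 4-manifolds are homeomorphic if they have isomorphic intersection forms and are bounded by the same oriented integral homology sphere.
\end{proof}

\section{Detecting smooth structures}
We first compute the Chern class. The argument is the usual one relating it to rotation numbers (cf.\ \cite[Proposition~2.3]{G}), which we include because our handles are attached to $W$.

\begin{lemma}\label{lem:chern}
$\langle c_1(X_n),T\rangle=0$ and $\langle c_1(X_n),S_n\rangle=n$.
\end{lemma}
\begin{proof}
Use the almost complex structure of Theorem~\ref{thm:handle}(1). The class $c_1(X_n)$ is dual to the zero set of a generic section of the second complex exterior power of the tangent bundle. We take an extension of the section $\sigma=\partial_s\wedge\partial_t$ over $W$. Since $\sigma$ has no zeros in $W$, the first claim follows, and it remains to count the zeros on the cores.

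Let $E$ be a core, with oriented boundary $K$. Since $E$ is totally real, an oriented frame $e_1,e_2$ of $E$ gives a nowhere zero section $e_1\wedge e_2$ over $E$. Along $K$, this is a positive multiple of $v\wedge\dot K$, where $v$ is tangent to $E$ and points into $W$. Let $\nu=\cos\theta\,\partial_s+\sin\theta\,\partial_t$ be the outward normal of $W$, and deform $v$ linearly to $-\nu$. During the deformation $v$ stays outside the complex line $\xi=\mathbb{C}\dot K$, so $v\wedge\dot K$ does not vanish. Writing $\dot K=hu$, we end with
\[
-\nu\wedge\dot K=-h\,\nu\wedge u=-ih\,\sigma .
\]
Thus $\sigma$ winds $-r(K)$ times along $K$ relative to $e_1\wedge e_2$, and its extension has $-r(K)$ zeros on $E$, counted with sign. By \eqref{eq:classes} and Lemma~\ref{lem:twist},
\[
\langle c_1(X_n),S_n\rangle=-r(\gamma_n)+n\,r(\alpha_n)=n.\qedhere
\]
\end{proof}

Below, a \emph{surface} is closed, connected, oriented and smoothly embedded, and $g$ denotes its genus. The adjunction inequality (Lisca--Mati\'c~\cite{LM}, Akbulut--Matveyev~\cite{AM}; see \cite[Theorem~13.3.8]{OS}) states that a surface $F$ with $F\cdot F>0$ in a compact Stein 4-manifold $V$ satisfies
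\[
2g(F)-2\ \ge\ F\cdot F+|\langle c_1(V),[F]\rangle| .
\]

\begin{lemma}\label{lem:genus}
Every surface $F\subset X_n$ with $F\cdot F>0$ has $2g(F)>n$.
\end{lemma}
\begin{proof}
Write $[F]=kT+lS_n$. Since $T\cdot T=0$, we have $l\ne0$. So Lemma~\ref{lem:chern} gives $|\langle c_1(X_n),[F]\rangle|=|l|\,n\ge n$, and the adjunction inequality applies.
\end{proof}

\begin{corollary}\label{cor:exotic}
$(1)$ $X_n$ is spin if and only if $n$ is even. If $m\equiv n\pmod 2$, then $X_m$ and $X_n$ are homeomorphic.\smallskip\\
$(2)$ For each $m$, only finitely many $X_n$ are diffeomorphic to $X_m$.
\end{corollary}
\begin{proof}
(1) The class $c_1$ reduces to $w_2$ modulo $2$. By Lemma~\ref{lem:chern}, $w_2(X_n)$ vanishes exactly when $n$ is even, and $S_n\cdot S_n\equiv n\pmod 2$. Now use Lemma~\ref{lem:top}(3).

(2) Every class in $H_2(X_m)$ is represented by a surface, and the form is indefinite. So we can fix surfaces $F_+,F_-\subset X_m$ of positive and negative self-intersection. A diffeomorphism $X_m\to X_n$, whether it preserves or reverses orientation, takes one of them to a surface of positive self-intersection. Lemma~\ref{lem:genus} then gives $n<2\max\{g(F_+),g(F_-)\}$.
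\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the $X_n$ are simply connected Stein fillings of the homology sphere $(Y,\eta)$, with $b_2=2$. By Corollary~\ref{cor:exotic}, those with $n$ even are spin, lie in one homeomorphism type, and represent infinitely many diffeomorphism types. Choose one from each diffeomorphism type. Odd $n$ gives the non-spin sequence in the same way.
\end{proof}

\begin{remark}
$(1)$ The proof of Corollary~\ref{cor:exotic}(2) applies to embeddings as well. For each $m$, the interior of $X_m$ embeds smoothly in only finitely many $X_n$.\medskip\\
$(2)$ By \eqref{eq:form} and Lemma~\ref{lem:chern}, $c_1(X_n)$ is Poincar\'e dual to $nT$, in keeping with the formula of \cite{ADK} for Luttinger surgery. The stabilization of $\alpha'$ is the source of this growth. Without it, the same calculation gives $c_1=0$ for every $n$.
\end{remark}

\begin{thebibliography}{99}
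\bibitem{AAPY} S.~Akbulut, A.~Akhmedov, B.~D.~Park and E.~Z.~Y{\i}ld{\i}z, \textit{Homotopy four-spheres I. Stein splittings and torus surgeries}, arXiv:2612.37055.
\bibitem{AM} S.~Akbulut and R.~Matveyev, \textit{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.
\bibitem{AY1} S.~Akbulut and K.~Yasui, \textit{Infinitely many small exotic Stein fillings}, J. Symplectic Geom. \textbf{12} (2014), 673--684; arXiv:1208.1053.
\bibitem{AY2} S.~Akbulut and K.~Yasui, \textit{Contact 5-manifolds admitting open books with exotic pages}, arXiv:1502.06118.
\bibitem{AEMS} A.~Akhmedov, J.~B.~Etnyre, T.~E.~Mark and I.~Smith, \textit{A note on Stein fillings of contact manifolds}, Math. Res. Lett. \textbf{15} (2008), 1127--1132.
\bibitem{ADK} D.~Auroux, S.~K.~Donaldson and L.~Katzarkov, \textit{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003), 185--203.
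\bibitem{B} S.~Boyer, \textit{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.
\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \textit{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, 2012.
\bibitem{CGH} V.~Colin, E.~Giroux and K.~Honda, \textit{Finitude homotopique et isotopique des structures de contact tendues}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 245--293.
\bibitem{E} Y.~Eliashberg, \textit{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.
\bibitem{EP} Y.~Eliashberg and L.~Polterovich, \textit{New applications of Luttinger's surgery}, Comment. Math. Helv. \textbf{69} (1994), 512--522.
\bibitem{F} M.~H.~Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.
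\bibitem{Gay} D.~T.~Gay, \textit{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. \textbf{10} (2006), 1749--1759.
\bibitem{G} R.~E.~Gompf, \textit{Handlebody construction of Stein surfaces}, Ann. of Math. (2) \textbf{148} (1998), 619--693.
\bibitem{LM} P.~Lisca and G.~Mati\'c, \textit{Stein 4-manifolds with boundary and contact structures}, Topology Appl. \textbf{88} (1998), 55--66.
\bibitem{L} K.~M.~Luttinger, \textit{Lagrangian tori in $\mathbb{R}^4$}, J. Differential Geom. \textbf{42} (1995), 220--228.
\bibitem{O} B.~Ozbagci, \textit{Legendrian surgery on the unit cotangent bundle of the Klein bottle and infinitely many Stein fillings}, arXiv:2611.19217.
\bibitem{OS} B.~Ozbagci and A.~I.~Stipsicz, \textit{Surgery on contact 3-manifolds and Stein surfaces}, Bolyai Soc. Math. Stud. \textbf{13}, Springer, 2004.
\bibitem{W} A.~Weinstein, \textit{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.
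\bibitem{Y1} K.~Yasui, \textit{Partial twists and exotic Stein fillings}, arXiv:1406.0050.
\bibitem{Y2} K.~Yasui, \textit{Nonexistence of twists and surgeries generating exotic 4-manifolds}, arXiv:1610.04033.
\end{thebibliography}

\end{document}
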